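\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\E}{\mathcal E}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Two quantifiers in the Muchnik degrees]{The Two-Quantifier Theory of the Muchnik Degrees of $\Pi^0_1$ Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

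\begin{abstract}
The $\forall\exists$-theory of the partial order of Muchnik degrees of nonempty $\Pi^0_1$ subsets of $2^\omega$ is decidable. Its $\forall\exists\forall$-theory is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Cole and Kihara \cite{CK} gave a decision procedure for the $\forall\exists$-theory of the partial order of Medvedev degrees of $\Pi^0_1$ classes. The corresponding problem for the Muchnik degrees has remained open. We show that this theory is also decidable, and that one more alternation of quantifiers gives an undecidable theory. The proof combines preservation strategies, hyperarithmetic theory and a construction of classes of $1$-generic reals.

\subsection{Background and Notation}
We first describe what was known about the problem. After that we fix notation and state the results which we quote.

\subsubsection{Background}

A set of reals $P$ is Muchnik reducible to a set $Q$ if every member of $Q$ computes a member of $P$. It is Medvedev reducible to $Q$ if a single Turing functional does this for all members of $Q$. Under these reducibilities, the degrees of the nonempty $\Pi^0_1$ subsets of $2^\omega$ form distributive lattices, denoted $\E_w$ and $\E_s$. The lattice $\E_w$ contains a copy of the recursively enumerable Turing degrees \cite{Si07}, as well as the degrees of many natural problems, such as that of finding a $1$-random set. See Simpson \cite{Si11} for a survey.

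Binns and Simpson \cite{BS} embedded every finite distributive lattice in both structures, which settles their existential theories. Cenzer and Hinman \cite{CH} proved that $\E_s$ is dense, and the theorem of Cole and Kihara extends this to all $\forall\exists$-sentences about $(\E_s,\le)$. Progress on $\E_w$ has been slower. Muchnik reducibility between $\Pi^0_1$ classes is $\Pi^1_1$-complete \cite{CS}, and even density, a single $\forall\exists$-sentence, was a long-standing problem until Binns, Shore and Simpson \cite{BSS} proved it. From the other side, Shafer \cite{Sh} showed that the theory of $\E_w$ is undecidable at three quantifiers in the language of lattices and at four in the language of partial orders. For the partial order, this left the levels two and three.

One might expect that, as in the density theorem, a new degree can be inserted wherever the lattice relations among the given ones allow it. That expectation is wrong. We will find $\mathbf 0<\mathbf a<\mathbf b<\mathbf 1$ in $\E_w$ such that every degree above $\mathbf a$ is comparable with $\mathbf b$. A decision procedure must account for all obstructions of this kind. We describe them by finite partial orders with operators, which we call frames. Every obstruction is witnessed by a frame, and every frame can be realized in $\E_w$.

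\subsubsection{Definitions and Notation}

A real is an element of $\omega^\omega$. We write $\Phi_e^\sigma$ for the finite string computed by the $e$-th Turing functional from the string $\sigma$ in $|\sigma|$ steps. We fix uniformly recursive trees $T_j\subseteq 2^{<\omega}$ whose sets of paths $P_j$ include all $\Pi^0_1$ subsets of $2^\omega$.

Let $\PA$ be the set of reals which compute a completion of Peano Arithmetic. These reals compute a member of every nonempty $P_j$. They include $\emptyset'$ and include no $1$-generic real. For a set of reals $X$, let $X^+$ be the union of $\PA$ with the set of reals which compute a member of $X$.

\begin{definition}
$\E$ is the lattice of all $\Sigma^0_3$ sets of reals which contain $\PA$ and are closed upward under $\le_T$. A sequence $(W_e)$ in $\E$ is \emph{uniform} if the relation $x\in W_e$ is $\Sigma^0_3$.
\end{definition}

If $X$ is $\Sigma^0_3$ then $X^+\in\E$, uniformly. Simpson's Embedding Lemma \cite{Si07} states that the union of a $\Sigma^0_3$ set of reals and a nonempty $\Pi^0_1$ subset of $2^\omega$ is Muchnik equivalent to a nonempty $\Pi^0_1$ subset of $2^\omega$. Hence $\E=\{P_j^+:P_j\ne\emptyset\}$, and $(\E_w,\le)$ is isomorphic to $(\E,\supseteq)$. We work in $\E$ throughout.

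Fix uniformly recursive nonempty trees $S_e\subseteq\omega^{<\omega}$ such that $\WF=\{e:S_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete. We use the following facts, for which see \cite{Sa90}. Every $\Pi^1_1$ relation on numbers is uniformized by a partial function with $\Pi^1_1$ graph. If $\omega_1^z=\omega_1^{CK}$, then $\WF$ is not hyperarithmetic in $z$, and every nonempty $\Sigma^1_1$ set has a member $x$ with $\omega_1^{x\oplus z}=\omega_1^{CK}$ (the Gandy basis theorem).

We also use Higman's theorem \cite{Hi} in the following form. If a set $L$ of words over a finite alphabet contains all supersequences of its members, then $L$ is regular. In particular, there are only finitely many sets $\{\eta':\eta\eta'\in L\}$ as $\eta$ varies.

\section{The main result}

\begin{theorem}\label{main}
The $\forall\exists$-theory of $(\E_w,\le)$ is decidable.
\end{theorem}

We derive the theorem from Claim~\ref{equiv} below, which compares three kinds of objects. Let $D$ be a finite partial order with least element $\bot$, and let $D^*=D\setminus\{\bot\}$. A \emph{pattern} is a sequence $d_1,\dots,d_n$ in $D$ together with an irreflexive relation $R$ on $\{1,\dots,n\}$.

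\begin{definition}
A \emph{labeling} by $D$ is a map $\tau$ from $\omega^\omega\setminus\PA$ onto $D$ such that $U_d=\PA\cup\{x:\tau(x)\ge d\}$ belongs to $\E$ for all $d\in D$. A pattern \emph{occurs} in $\tau$ if there are sets $W_i\in\E$ and reals $x_i\in W_i\setminus\PA$ such that $\tau(x_i)=d_i$, and $x_j\notin W_i$ whenever $iRj$.
\end{definition}

In the next two definitions, $i$ and $j$ range only over the indices with $d_i,d_j\ne\bot$.

\begin{definition}
A \emph{frame} is a finite partial order $A$ with monotone maps $c_Y:A\to A$, for $Y\subseteq A$, such that $c_Y(a)\ge a$, with equality if no member of $Y$ is strictly above $a$. A frame \emph{over $D$} has in addition a monotone map $\lambda$ from $A$ onto $D^*$. A pattern \emph{occurs} in it if there are $a_i\in A$ such that $\lambda(a_i)=d_i$ and $c_{Y_i}(a_i)=a_i$, where $Y_i=\{a_j:iRj\}$.
\end{definition}

\begin{definition}
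A \emph{system} over $D$ consists of a partial order $X$, possibly infinite, with greatest element $\infty$; a monotone map $\lambda:X\setminus\{\infty\}\to D^*$; elements $m_s\neq\infty$ with $\lambda(m_s)=s$, for $s\in D^*$; and monotone idempotent maps $c_N:X\to X$ with $c_N(x)\ge x$, for $N\subseteq D^*$. Writing $M(x)=\{s:x\le m_s\}$, we require that $M(x)\ne\emptyset$ for $x\ne\infty$, and that $c_N(x)=x$ whenever $M(x)\subseteq N$. A pattern \emph{occurs} in the system if there are $x_i\ne\infty$ such that $\lambda(x_i)=d_i$ and $c_{N_i}(x_i)=x_i$, where
\[
N_i=\{s\in D^*:\text{there is no $j$ with $iRj$ and $m_s<x_j$}\}.
\]
\end{definition}

An object \emph{omits} a set of patterns if none of them occurs in it.

\begin{claim}\label{equiv}
For every finite set $\mathcal P$ of patterns, the following are equivalent.
\begin{enumerate}
\item Some labeling by $D$ omits $\mathcal P$.
\item Some system over $D$ omits $\mathcal P$.
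\item Some frame over $D$ omits $\mathcal P$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main} from Claim~\ref{equiv}]
Condition (3) is a recursively enumerable property of $(D,\mathcal P)$. Condition (2) says that a first-order sentence, computed from $(D,\mathcal P)$, has a model, so its negation is recursively enumerable by the completeness theorem. Hence (1) is decidable.

Now consider a sentence $\forall\vec u\,\exists\vec w\,\theta$ about $(\E,\subseteq)$, with $\theta$ quantifier-free. Write $[t]$ for the value assigned to a variable $t$. An assignment to $\vec u$ gives a labeling $\tau(x)=\{u:x\in[u]\}$. Its range $D$ is a family of subsets of $\vec u$, ordered by inclusion, whose least member is the label of the recursive reals. Conversely, every labeling by such a family comes from an assignment. The family $D$ determines the inclusions among the sets $[u]$.

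A \emph{diagram} over $D$ consists of a preorder $\sqsubseteq$ on all the variables and distinct $\sqsubseteq$-upward closed sets of variables $\xi_1,\dots,\xi_n$, subject to three conditions. The preorder satisfies $\theta$, with equality read as equivalence, and agrees on $\vec u$ with the inclusions determined by $D$. Each $d_i=\xi_i\cap\vec u$ is in $D$. If $t\not\sqsubseteq t'$, then some $\xi_i$ contains $t$ and not $t'$. The pattern of the diagram is $d_1,\dots,d_n$, with $iRj$ if and only if $\xi_i\not\subseteq\xi_j$. We can compute the finite set $\mathcal P_D$ of these patterns.

Suppose that the assignment extends to one which satisfies $\theta$. Then the inclusions and the sets $\{t:x\in[t]\}$, for $x\notin\PA$, form a diagram. Its pattern occurs in $\tau$, with $W_i=\bigcap_{t\in\xi_i}[t]$.

Conversely, suppose that the pattern of a diagram occurs in $\tau$ through $x_i$ and $W_i$. For $w$ in $\vec w$, let
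\[
[w]=\PA\cup\bigcup_{u\sqsubseteq w}[u]\cup\bigcup_{w\in\xi_i}(W_i\cap U_{d_i}),
\]
where $u$ ranges over $\vec u$. Then $t\sqsubseteq t'$ implies $[t]\subseteq[t']$. Also $x_j\in[t]$ if and only if $t\in\xi_j$, because $x_j\in W_i$ implies $\xi_i\subseteq\xi_j$. So the inclusions are exactly those given by $\sqsubseteq$, and $\theta$ holds.

Thus the sentence is false if and only if (1) holds of $(D,\mathcal P_D)$ for one of the finitely many possible families $D$.
\end{proof}

We prove the claim in the order $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, after two preliminary lemmas.

\subsection{Preservation strategies}

The first lemma alternates the Sacks preservation strategy \cite{Sa63} with the coding of a path through a fixed tree. Such alternation is used by Ku\v{c}era and Slaman \cite{KS} and, relative to an oracle and with trees in $\omega^{<\omega}$, by Binns, Shore and Simpson \cite{BSS}. Part (b) is essentially their density argument. The additional feature in (a) is that each action of a preservation strategy must be followed by one more bit of a path through a second tree.

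\begin{lemma}\label{escape}
\textup{(a)} Given $G,V_0,V_1\in\E$, there are $M_0,M_1\in\E$ with $M_i\cap G\subseteq V_i$, and a uniform sequence $(W_e)$, with the following properties. If $e\in\WF$, then $W_e\subseteq G\cap(V_0\cup V_1)$. If $e\notin\WF$, $U\in\E$ and $U\not\subseteq M_0\cup M_1$, then $U\cap W_e\not\subseteq V_0\cup V_1$.

\textup{(b)} Given $V\in\E$, there is a uniform sequence such that $W_e\subseteq V$ for $e\in\WF$, and $U\cap W_e\not\subseteq V$ whenever $e\notin\WF$, $U\in\E$ and $U\not\subseteq V$.

\textup{(c)} Given $V\in\E$ other than $\omega^\omega$, there is a uniform sequence such that $W_e=\PA$ for $e\in\WF$, and $W_e\not\subseteq V$ for $e\notin\WF$.
\end{lemma}

\begin{proof}
Write $G=P^+$ and $V_i=Q_i^+$, where $P$ and $Q_i$ are the nonempty sets of paths through recursive binary trees $T$ and $T^i$. Let $M_i$ be the set of $x$ for which there is a functional $\Psi$ with $\Psi^{x\oplus p}\in Q_i$ for all $p\in P$. By compactness of $P$, this set is $\Sigma^0_3$. It is closed upward and contains $V_i$, and $M_i\cap G\subseteq V_i$.

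List effectively all pairs $(\Theta_k,i_k)$ of a functional and an element of $\{0,1\}$. Given $e$ and reals $x,g$, we run a process whose states are triples $(\gamma,\sigma,\alpha)$ with $\gamma\prec g$, $\sigma\in T$ and $\alpha\in S_e$. Initially all three are empty. In a given state, let $k=|\alpha|$. Search recursively in $x$ for a string $\delta\succeq\gamma$ such that the output of $\Theta_k$ from $x\oplus\delta$ has an initial segment of length $|\sigma|+1$ in $T^{i_k}$.
\begin{itemize}
\item If the search succeeds, let $\delta$ be the first string found. We require that $\delta t\prec g$ for some $t$ with $\sigma t\in T$, and move to $(\delta t,\sigma t,\alpha)$.
\item If it never succeeds, let $t=g(|\gamma|)$. We require that $\alpha t\in S_e$, and move to $(\gamma t,\emptyset,\alpha t)$.
\end{itemize}
Let $C_e$ be the set of $x\oplus g$ for which no requirement ever fails. The process is uniformly recursive in $x'\oplus g$, so $C_e$ is $\Pi^0_2$, uniformly in $e$. Let $W_e=C_e^+$.

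Suppose that $e\in\WF$ and $x\oplus g\in C_e$. Then $\alpha$ is eventually constant, say of length $k$, and from then on the first case always applies. So the strings $\sigma$ converge to some $p\in P$ with $x\oplus g\equiv_T x\oplus p$, and $\Theta_k^{x\oplus g}\in Q_{i_k}$. Thus $W_e\subseteq G\cap(V_0\cup V_1)$.

Suppose that $f$ is a path through $S_e$ and $x\in U\setminus(M_0\cup M_1)$. We build $g$ by initial segments. Assume that we have reached the state $(\gamma,\emptyset,f\restr k)$. If the first case applied forever, for every choice of the bits $t$ within $T$, then every $p\in P$ would yield a member of $Q_{i_k}$, uniformly recursively in $x\oplus p$. This contradicts $x\notin M_{i_k}$. So finitely many choices lead to a state in which the search fails. We make these choices and then append $f(k)$. The failed search ensures that $\Theta_k^{x\oplus g}\notin Q_{i_k}$. In the end $x\oplus g$ lies in $U\cap W_e$ and not in $V_0\cup V_1$. This proves (a).

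For (b), take $P=\{0^\omega\}$ and $V_0=V_1=V$, so that $M_i=V$. For (c), make the same choices and let $W_e=\{g:0^\omega\oplus g\in C_e\}^+$. If $e\in\WF$, any such $g$ would be recursive and lie in $V$, which is impossible. If $e\notin\WF$, apply the last paragraph to $x=0^\omega$.
\end{proof}

The second lemma uses a self-reference in the style of Rosser to make several such sequences avoid one another.

\begin{lemma}\label{rosser}
For $1\le i\le n$, let $V_i,J_i\in\E$, and let $(W^i_e)$ be a uniform sequence such that $W^i_e\subseteq J_i$ for $e\in\WF$ and $W^i_e\not\subseteq V_i$ for $e\notin\WF$. Then there are $e_1,\dots,e_n$ and $x_j\in W^j_{e_j}\setminus V_j$ such that $x_j\notin W^i_{e_i}$ whenever $i\ne j$ and $J_i\subseteq V_j$.
\end{lemma}

\begin{proof}
Let $H(\vec e,j)$ be the $\Pi^1_1$ relation
\[
W^j_{e_j}\subseteq V_j\cup\bigcup\{W^i_{e_i}:i\ne j\text{ and }J_i\subseteq V_j\}.
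\]
Let $h$ be a partial function with $\Pi^1_1$ graph which selects a $j$ with $H(\vec e,j)$ whenever there is one. The relation $B(\vec e,i)$ which says that $h(\vec e)$ is defined and different from $i$ is $\Pi^1_1$.

There is an $\vec e$ such that $e_i\in\WF\iff B(\vec e,i)$ for all $i$. Indeed, take a universal $\Pi^1_1$ relation $Z(k,a,i)$ and a recursive $f$ with $Z(k,k,i)\iff f(k,i)\in\WF$. Choose $k$ so that $Z(k,a,i)\iff B(f(a,1),\dots,f(a,n),i)$, and let $e_i=f(k,i)$.

If $h(\vec e)=j$, then $e_j\notin\WF$ and all other $e_i$ are in $\WF$. The right side of $H(\vec e,j)$ is then $V_j$, so $H(\vec e,j)$ is false, a contradiction. Hence $h(\vec e)$ is undefined, and $H(\vec e,j)$ fails for every $j$.
\end{proof}

\subsection{From labelings to systems}

Fix a labeling $\tau$. We construct a system such that every pattern which occurs in it also occurs in $\tau$. This will prove $(1)\Rightarrow(2)$.

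By repeated use of the Gandy basis theorem, choose a countable set $I$ of reals which meets every nonempty difference of two members of $\E$, and such that $\WF$ is not arithmetic in the join of any finite subset of $I$. As in \cite{BSS}, this gives an overspill principle.
\begin{itemize}
\item[$(*)$] If $(W_e)$ is uniform, $F\subseteq I$ is finite, and $W_e\cap F=\emptyset$ for all $e\in\WF$, then $W_e\cap F=\emptyset$ for some $e\notin\WF$.
\end{itemize}

The elements of our system will be filters of $\E$, ordered by inclusion. For a real $v$, let $\fp_v=\{V\in\E:v\in V\}$. Let $U^d=\PA\cup\{x:\tau(x)\not\le d\}$, so that $U^d\in\E$ and $U_d\setminus U^d=\tau^{-1}(d)$. Since $U_d\cap U_{d'}$ is the union of $\PA$ and the sets $U_{d''}$ with $d''\ge d,d'$, for every prime filter $\fa$ there is a greatest $d$ with $U_d\in\fa$. We call it $\lambda(\fa)$. Note that $U^{\lambda(\fa)}\notin\fa$.

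For $s\in D^*$, let $\fm_s$ be maximal among the filters which contain $U_s$ and not $U^s$. By distributivity it is prime, and $\lambda(\fm_s)=s$. By maximality,
\begin{equation}\label{maximal}
\text{there is no $v$ with $\tau(v)=s$ and }\fm_s\subsetneq\fp_v.
\end{equation}

For a filter $\fa$ and a finite $F\subseteq I$, let
\[
\fa^F=\{V\in\E:(\forall W\in\E)\,[\,W\cap F=\emptyset\Rightarrow(\exists U\in\fa)\ U\cap W\subseteq V\,]\}.
\]
This is a filter which contains $\fa$ and depends monotonically on $\fa$. For $N\subseteq D^*$, let $I_N$ be the set of $v\in I$ such that $\fm_s\subsetneq\fp_v$ holds for no $s\in N$. Say that $\fa$ is \emph{$N$-closed} if $\fa^F=\fa$ for all finite $F\subseteq I_N$. This condition becomes weaker as $N$ grows.

\begin{lemma}\label{filters}
\textup{(a)} If $\fa$ is prime and $\fa^F\ne\E$, then $\fa^F$ is prime.

\textup{(b)} If $s\in N$, then $\fm_s$ is $N$-closed.
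\end{lemma}

\begin{proof}
(a) Let $V_0,V_1\notin\fa^F$. The union $G$ of two witnesses to this is disjoint from $F$, and $U\cap G\not\subseteq V_i$ for all $U\in\fa$ and $i<2$. Apply Lemma~\ref{escape}(a). Neither $M_i$ is in $\fa$, so no $U\in\fa$ is contained in $M_0\cup M_1$. By $(*)$, there is an $e\notin\WF$ with $W_e\cap F=\emptyset$. Then $W_e$ witnesses that $V_0\cup V_1\notin\fa^F$.

(b) Let $F\subseteq I_N$ be finite and let $V\notin\fm_s$. For each $v\in F$, either some member of $\fm_s$ omits $v$, or $\fp_v=\fm_s$ and so $v\notin V$. Hence there is a $G\in\fm_s$ with $G\cap V\cap F=\emptyset$. Apply Lemma~\ref{escape}(b) to $V$. By $(*)$, there is an $e\notin\WF$ such that $G\cap W_e$ is disjoint from $F$. For $U\in\fm_s$ we have $U\cap G\not\subseteq V$, and so $U\cap G\cap W_e\not\subseteq V$. Thus $V\notin\fm_s^F$.
\end{proof}

Let $M(\fa)=\{s:\fa\subseteq\fm_s\}$. Let $X$ consist of $\infty=\E$ and the prime filters $\fa$ such that $\lambda(\fa)\ne\bot$, $M(\fa)\ne\emptyset$ and $\fa$ is $M(\fa)$-closed. Each $\fm_s$ is in $X$. Let $c_N(\fa)=\infty$ if $N\cap M(\fa)=\emptyset$. Otherwise, let $c_N(\fa)$ be the least $(N\cap M(\fa))$-closed filter $\fb$ which contains $\fa$.

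This $\fb$ is obtained by iterating the relevant operations $(\cdot)^F$ transfinitely, taking unions at limits. By Lemma~\ref{filters}, it is contained in $\fm_s$ for each $s\in N\cap M(\fa)$, and it is prime. So $N\cap M(\fb)=N\cap M(\fa)$, which shows that $\fb\in X$ and $c_N(\fb)=\fb$. If $\fa\subseteq\fa'$, then $M(\fa')\subseteq M(\fa)$, so $c_N(\fa')$ is $(N\cap M(\fa))$-closed and contains $c_N(\fa)$. Finally, $M(\fa)\subseteq N$ implies $c_N(\fa)=\fa$. Thus $X$ is a system.

\begin{lemma}
Every pattern which occurs in $X$ occurs in $\tau$.
\end{lemma}

\begin{proof}
Let the pattern occur through filters $\fa_i$, so that $\fa_i$ is $N_i$-closed. Until the last paragraph, we consider only indices with label other than $\bot$. Fix a finite $\mathcal H\subseteq\E$ which contains all $U_d$ and $U^d$, and a witness to every non-inclusion among the filters $\fa_i$ and $\fm_s$.

We choose sets $G_i\in\E$ and reals $v_i\in G_i\cap I$ with $\fp_{v_i}\cap\mathcal H=\fa_i\cap\mathcal H$, treating $j$ before $i$ whenever $\fa_i\subsetneq\fa_j$. At the turn of $i$, let $F$ be the set of those $v_k$, already chosen, such that $\fa_k=\fa_j$ for some $j$ with $iRj$. Then $F\subseteq I_{N_i}$. For if $s\in N_i$ and $v_k\in F$, then either $\fm_s\not\subseteq\fa_k$, and $\mathcal H$ shows that $\fm_s\not\subseteq\fp_{v_k}$, or $\fm_s=\fa_k$, and \eqref{maximal} applies. Let $U=\bigcap(\mathcal H\cap\fa_i)$ and $V=\bigcup(\mathcal H\setminus\fa_i)$. As $U\in\fa_i$ and $V\notin\fa_i=\fa_i^F$, there is a $W\in\E$, disjoint from $F$, with $U\cap W\not\subseteq V$. Let $G_i=U\cap W$, and choose $v_i\in I$ in $G_i\setminus V$.

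If $iRj$ and $\fa_i\ne\fa_j$, then $G_i$ contains no $v_k$ with $\fa_k=\fa_j$. This follows from the choice of $F$ if $\fa_i\subsetneq\fa_j$, and from the choice of $\mathcal H$ otherwise. Let $V_j$ be the union of $U^{d_j}$ and all those $G_i$ which contain no $v_k$ with $\fa_k=\fa_j$. Then $V_j$ depends only on $\fa_j$, and $v_j\in G_j\setminus V_j$. With $J_i=G_i\cap V_i$, we have $J_i\subseteq V_j$ whenever $iRj$. Let $W^i_e$ be the intersection of $G_i$ with the $e$-th set given by Lemma~\ref{escape}(b) for $V_i$.

For the indices with $d_i=\bot$, let $V_i=U^\bot$ and $J_i=\PA$, and take $(W^i_e)$ from Lemma~\ref{escape}(c). Every $G_i$ is contained in $U^\bot$, so now $iRj$ implies $J_i\subseteq V_j$ for all indices. Every member of $W^i_e\setminus V_i$ has label $d_i$. Lemma~\ref{rosser} therefore gives an occurrence of the pattern in $\tau$.
\end{proof}

\subsection{From systems to frames}

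We prove $(2)\Rightarrow(3)$. Given a system $X$, extend $\lambda$ by giving $\infty$ a new greatest value, and let
\[
\kappa(x)=\bigl(\lambda(x),\ \{s:m_s\le x\},\ \{s:x\not\le m_s\}\bigr).
\]
This is a monotone map into a finite product order. For a word $\eta=N_1\dots N_k$ in the subsets of $D^*$, let $x\eta=c_{N_k}\cdots c_{N_1}(x)$. Put $x\lesssim y$ if $\kappa(x\eta)\le\kappa(y\eta)$ for all $\eta$. This preorder extends $\le$ and is preserved by every $c_N$. Write $\bar x$ for the equivalence class of $x$.

If $\eta$ is a subsequence of $\eta'$, then $x\eta\le x\eta'$. So Higman's theorem applies to each of the finitely many sets $L_{s,q}=\{\eta:\kappa(m_s\eta)\ge q\}$. The class of $m_s\eta$ is determined by the sets $\{\eta':\eta\eta'\in L_{s,q}\}$, as $q$ varies. Hence the elements $m_s\eta\ne\infty$ fall into finitely many classes. Let $A$ be the partial order of these classes. The map $\lambda$ induces a monotone map from $A$ onto $D^*$. By the last two coordinates of $\kappa$, we have $\bar m_s<\bar x$ if and only if $m_s<x$.

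For $Y\subseteq A$, let $N(Y)$ be the set of $s$ such that no member of $Y$ is strictly above $\bar m_s$, and let $c_Y$ be induced by $c_{N(Y)}$. If no member of $Y$ is strictly above $\bar x$, then $M(x)\subseteq N(Y)$, and so $c_Y$ fixes $\bar x$. In particular $c_Y$ fixes the maximal elements of $A$, so by monotonicity it never takes the value $\bar\infty$ on $A$. Thus $A$ is a frame over $D$.

Suppose that a pattern occurs in $A$ through the classes $\bar x_i$. Then $x_i'=c_{N(Y_i)}(x_i)$ is equivalent to $x_i$ and is fixed by $c_{N(Y_i)}$. The set $N_i$ computed from the $x_j'$ is $N(Y_i)$. So the pattern occurs in $X$, as required.

\subsection{From frames to labelings}

The remaining implication comes from the following lemma.

\begin{lemma}\label{realize}
For every frame $A$ there are sets $Z_a\in\E$, for $a\in A$, which have no recursive members and satisfy the following.
\begin{itemize}
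\item[(a)] For $x\notin\PA$, the set $\{a:x\in Z_a\}$ is either empty or equal to $\{a:a\le\tp(x)\}$ for an element $\tp(x)$ of $A$, the \emph{type} of $x$. Every element of $A$ is the type of some real.
\item[(b)] If $W\in\E$ has a member of type $a$, and $Z_b\not\subseteq W$ for all $b\in Y$, then $c_Y(a)=a$.
\end{itemize}
\end{lemma}

To deduce $(3)\Rightarrow(1)$, for $x\notin\PA$ let $\tau(x)=\lambda(\tp(x))$ if $x$ has a type, and $\tau(x)=\bot$ otherwise. By (a), this is a labeling. If a pattern occurs in $\tau$ through $x_i$ and $W_i$, then by (b) it occurs in the frame through the types $\tp(x_i)$.

We turn to the proof of Lemma~\ref{realize}, and may assume that $A\ne\emptyset$. Here is the idea. Using $\emptyset'$, we build a stock of finite blocks, and $Z_a$ is generated by certain infinite concatenations of them. These are all $1$-generic, and a tail of any one of them can be attached to an initial part of a generic one, $y_a$. Consequently, every member of $\E$ which contains $y_a$ contains all of $Z_a$. Each concatenation also contains others, addressed by paths through the trees $T_j$. Those of type $c_Y(a)$ are accessible when $P_j^+$ contains no $y_b$ with $b\in Y$. This gives (b).

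\medskip
\textit{Words and symbols.\ \ }
For $m\le\omega$, a \emph{letter of resolution $m$} is a triple $(Y,j,\sigma)$ with $Y\subseteq A$, \emph{index} $j\in\omega$ and \emph{parameter} $\sigma\in2^m$. A \emph{word} is now a finite sequence of letters of one resolution. We obtain $u\restr m$ by restricting all parameters of $u$ to length $m$, and the \emph{skeleton} of $u$ by erasing them. A word or skeleton is \emph{$n$-small} if its length and its indices are at most $n$.

A \emph{symbol} for position $m$ is a pair $(k,f)$. The \emph{key} $k$ is a number, and the \emph{data} $f$ is a finitely supported function from the words of resolution $m$ to $\omega$. The \emph{blank} symbol has key and data zero. Through recursive bijections, we identify sequences of symbols with reals. If $y$ is a finite or infinite sequence of symbols with $y(m)=(k,f)$, define $y\cdot u$ by
\[
(y\cdot u)(m)=\bigl(k,\ u'\mapsto f((u\restr m)u')\bigr).
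\]
Thus $(y\cdot u)\cdot u'=y\cdot(uu')$, keys are unchanged, and $y\cdot u$ is recursive in $y$ and the parameters of $u$.

\medskip
\textit{Families and edges.\ \ }
We will define numbers $0=\ell_0<\ell_1<\cdots$. A \emph{vertex of level $n$} is an $n$-small word $v$ of resolution $\ell_n$, and its \emph{height} is $n-|v|$. Vertices of different levels are regarded as different. A \emph{family of stage $n$} is a tuple $\varphi=(n,i,v,\bar w,r,\beta)$, where
\begin{itemize}
\item $v$ is a vertex of level $i<n$;
\item $\bar w$ is an $n$-small skeleton with $i-|v|<n-|\bar w|$;
\item $r\in A$;
\item $\beta$ is a partial function $b\mapsto\beta_b$ from $A$ to the first $n$ strings in a fixed effective list of $\omega^{<\omega}$.
\end{itemize}
There are finitely many families of stage $n$, and they do not depend on $\ell_n$. Each will receive a string of symbols $B_\varphi$ on the interval $[\ell_i,\ell_n)$.

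Let $u=(Y_1,j_1,\sigma_1)\dots(Y_l,j_l,\sigma_l)$ have resolution $\ell_n$. Put $r_0=r$ and $r_t=c_{Y_t}(r_{t-1})$. We call $u$ \emph{admissible} for $\varphi$ if $v(u\restr\ell_i)$ is $i$-small and, for $1\le t\le l$,
\begin{equation}\label{adm}
\sigma_t\in T_{j_t},\text{ and there is no $b\in Y_t$ with $b>r_{t-1}$ and $\beta_b(2j_t)=1$.}
\end{equation}
Here an undefined value is not equal to $1$. An \emph{edge} is a triple $(\varphi,w,u)$, where $w$ is a word of resolution $\ell_n$ with skeleton $\bar w$, and $u$ is admissible for $\varphi$. It leads from the vertex $v(u\restr\ell_i)$ of level $i$ to the vertex $wu$ of level $n$, which has greater height. Its \emph{word} is $u$, its \emph{block} is $B_\varphi\cdot u$, and its \emph{type} is $r_l$. If $b>r_l$ and $\beta_b$ is defined, then $\beta_b$ is the \emph{$b$-report} of the edge.

\medskip
\textit{The blocks.\ \ }
Let $\Gamma_i$ be the finite set of strings of length $\ell_i$ which consist of blanks up to some $\ell_{i'}$, followed by blocks of edges on consecutive intervals. At stage $n\ge1$ we define $\ell_n$ and the strings $B_\varphi$ of stage $n$, recursively in $\emptyset'$. For each such $\varphi$, starting at level $i$, all $\rho\in\Gamma_i$, all $e\le n$, and all $n$-small words $u,u'$ of resolution $\ell_n$, we meet two requirements of Kleene--Post type.
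\begin{itemize}
\item[(B1)] The string $\rho(B_\varphi\cdot u)$ has an initial segment in the $e$-th r.e.\ set of strings, or has no extension in that set.
\item[(B2)] If $u\restr\ell_i$ is not a prefix of $u'\restr\ell_i$, then there is an $m\in[\ell_i,\ell_n)$ such that no real $y$ extending $\rho(B_\varphi\cdot u)$ has $\Phi_e^y(m)=(B_\varphi\cdot u')(m)$.
\end{itemize}

First let $B_\varphi(\ell_i)$ have data zero and have as its key a positive code for $\varphi$. Put blanks at the positions $m$ with $\ell_i<m\le\ell_{n-1}$. The rest of the stage consists of finitely many \emph{steps}, at least one. In a step we extend one $B_\varphi$ and then pad all strings of the stage with blanks, so that they end at a common new position. In the $t$-th step of the whole construction, we take this position beyond the time by which $\emptyset'\restr t$ has been enumerated. The position reached at the end of the stage is $\ell_n$.

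The steps are grouped in rounds, one for each $\varphi$ and each $l\le n$. Let $L$ be the position at which the round begins. During the round, for $u$ of length $l$, the string $B_\varphi\cdot u$ will depend only on $u\restr L$. So $B_\varphi\cdot\hat u$ makes sense for $\hat u$ of length $l$ and resolution $L$. To append a symbol $(k,f)$ to $B_\varphi\cdot\hat u$ at position $m$, we give $B_\varphi(m)$ the key $k$ and the data which has value $f(u'')$ at each word $uu''$ with $u\restr L=\hat u$, and zero elsewhere.

We treat in turn every $n$-small such $\hat u$, every $\rho\in\Gamma_i$ and every $e\le n$. If the current string $\rho(B_\varphi\cdot\hat u)$ has an extension in the $e$-th r.e.\ set, we use a step to extend it to one. Next, let $m$ be the first free position. If some proper extension $\eta$ of the current string makes $\Phi_e^\eta(m)$ converge, we use a step to extend it to $\eta$, with one modification. Choose a number different from the value of the data of $\Phi_e^\eta(m)$ at the empty word. The data of $B_\varphi(m)$ is given this value at all $n$-small words $u'$ such that $\hat u$ is not a prefix of $u'\restr L$. This does not affect $B_\varphi\cdot\hat u$, and it preserves the dependence on $u\restr L$ alone. Since $L\ge\ell_i$, the rounds secure (B1) and (B2).

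\medskip
\textit{Routes.\ \ }
For each $b\in A$ we will choose below a recursive tree $S^b\subseteq\omega^{<\omega}$ with exactly one path $g_b$. A \emph{route} is a finite or infinite sequence of edges, each leading from the vertex to which the previous one leads, such that
\begin{itemize}
\item[(R1)] among the types of any nonempty finite set of consecutive edges there is a least one;
\item[(R2)] for each $b$, the successive $b$-reports form a strictly increasing chain in $S^b$.
\end{itemize}
If there are infinitely many $b$-reports, then they are all initial segments of $g_b$. An \emph{$a$-route} is a route in which all types are $\ge a$. By (R1), among the types which occur infinitely often in an infinite route there is a least one, $a$, and then some tail is an $a$-route.

A route may start at any level $i$. Its \emph{content} consists of $\ell_i$ blanks followed by its blocks. By (B1), the content of an infinite route is $1$-generic. Let $K_a$ be the set of contents of infinite $a$-routes, and let $Z_a=K_a^+$. Clearly $Z_a$ has no recursive member, and $Z_b\subseteq Z_a$ if $a\le b$.

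Given a starting level, the keys of a real $y$ determine the successive families of any route with content $y$, and each family has finitely many edges. By K\"onig's Lemma, $y\in K_a$ if and only if, for some starting level, there are arbitrarily long finite $a$-routes whose contents are initial segments of $y$. For a given level and length, this can be decided uniformly from $y\oplus\emptyset'$. So $K_a$ is $\Sigma^0_3$ and $Z_a\in\E$. The same argument applies if the condition on types is replaced by any recursive condition on single edges.

Call two infinite routes \emph{parallel} if they have tails with the same sequence of families. The next two lemmas do not depend on the choice of the trees $S^b$.

\begin{lemma}\label{keys}
If $y$ and $z$ are the contents of infinite routes which are not parallel, then $y\oplus z\ge_T\emptyset'$.
\end{lemma}

\begin{proof}
A block has a nonzero key at a position $\ell_i$ only if it starts there, and then the key codes its family. So the keys of $y$ and $z$ differ infinitely often, and each real has infinitely many nonzero keys. Recursively in $y\oplus z$, find $q_0<q_1<\cdots$ such that each interval $[q_t,q_{t+1})$ has at least two elements and contains a nonzero key of $y$, a nonzero key of $z$, and a position where their keys differ.

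Partition $\omega$ into cells, namely the singletons $\{\ell_n\}$ and the intervals added by single steps. On a cell of the second kind, at most one family has nonzero keys. Hence no $[q_t,q_{t+1})$ is contained in one cell. No two cells of the first kind are adjacent, so $q_{2t+2}$ lies beyond the $t$-th step. It therefore bounds the time by which $\emptyset'\restr t$ has been enumerated.
\end{proof}

\begin{lemma}\label{rigid}
Let $y$ and $z$ be the contents of infinite routes, with $z\le_Ty$. Then the routes are parallel. Moreover, there is a word $\delta$ of resolution $\omega$, with parameters recursive in $y$, such that almost every edge $(\varphi,w,u)$ of the first route corresponds to the edge $(\varphi,w,u(\delta\restr\ell_n))$ of the second, where $n$ is the stage of $\varphi$.
\end{lemma}

\begin{proof}
Since $y$ is $1$-generic, the routes are parallel by Lemma~\ref{keys}. Let $z=\Phi_e^y$, and consider corresponding edges $(\varphi,w,u)$ and $(\varphi,w',u')$ of stage $n\ge e$. By (B2), the starting vertex of the first is a prefix of that of the second. Applying this to the next pair of edges, we see that $wu$ is a prefix of $w'u'$. As $|w|=|w'|$, we get $w=w'$ and $u'=u\delta_n$ for some word $\delta_n$. Comparing the two descriptions of the common vertices shows that $\delta_n$ is the restriction of the corresponding word for the next pair. So the $\delta_n$ are restrictions of a single word $\delta$, and $z$ agrees with $y\cdot\delta$ from some position on.

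The parameter tuples of the words $\delta'$ which have the skeleton of $\delta$, and for which $y\cdot\delta'$ agrees with $z$ from that position on, form a $\Pi^{0,y}_1$ subset of $(2^\omega)^{|\delta|}$. By $1$-genericity, for infinitely many $m$ the data of $y(m)$ is one-to-one on the words of resolution $m$ with this skeleton. So the class has just one member, which is then recursive in $y$.
\end{proof}

\textit{Choosing the trees $S^b$.\ \ }
We proceed by downward induction on $b$, keeping every $g_b$ arithmetic. A $b$-route has $b'$-reports only for $b'>b$, so $b$-routes are defined once the trees above $b$ are chosen. Let $\mathbb F_b$ be the set of finite $b$-routes which start at the unique vertex of level $0$ and in which every $b'$-report is an initial segment of $g_{b'}$. It includes the empty route.

Call $j$ \emph{$b$-large} if there are $e$ and $\rho\in\mathbb F_b$ such that, whenever $\sigma$ is the content of an extension of $\rho$ in $\mathbb F_b$,
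\begin{equation}\label{largedef}
\Phi_e^\sigma\in T_j\quad\text{and}\quad(\forall l)(\exists\eta\succeq\sigma)\ |\Phi_e^\eta|\ge l.
\end{equation}
Here $\eta$ ranges over all strings. The set of $b$-large numbers is arithmetic. By adjoining a finite iterate of the jump and least witnesses, we obtain an arithmetic $\Pi^0_1$ singleton $g_b\in\omega^\omega$ such that $g_b(2j)=1$ if and only if $j$ is $b$-large. Let $S^b$ be a recursive tree whose only path is $g_b$.

\begin{lemma}\label{large}
\textup{(a)} If $j$ is $b$-large, then every member of $K_b$ computes a member of $P_j$.

\textup{(b)} There is an infinite $b$-route whose content $y_b$ computes a member of $P_j$ only if $j$ is $b$-large. For every $l$, this route has an edge with empty word and type $b$ which reports, for each $b'>b$, an initial segment of $g_{b'}$ of length at least $l$, and whose stage is at least $l$.
\end{lemma}

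\begin{proof}
(a) Let $e$ and $\rho$ witness that $j$ is $b$-large, and let $y$ be the content of an infinite $b$-route. Take a tail of this route whose starting vertex has greater level and height than the final vertex of $\rho$. By (R2), we can take it so late that all its $b'$-reports, if any, are initial segments of $g_{b'}$ longer than those in $\rho$. Join $\rho$ to this tail by an edge with empty word, type $b$ and no reports. The result satisfies (R1), since $b$ is the least type in any interval containing the new edge. So it is a route whose finite initial parts are in $\mathbb F_b$. Its content $y'$ is $1$-generic and differs finitely from $y$. By \eqref{largedef} and $1$-genericity, $\Phi_e^{y'}$ is total and lies in $P_j$.

(b) Build the route by finite extensions in $\mathbb F_b$. For each $e$ and each $j$ which is not $b$-large, pass to an extension at which \eqref{largedef} fails. This ensures that $\Phi_e^{y_b}\notin P_j$. Between these extensions, append edges as in the second sentence. They exist at all sufficiently large stages, with $\bar w$ empty.
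\end{proof}

It follows that
\begin{equation}\label{generic}
\text{if $W\in\E$ and $y_b\in W$, then $Z_b\subseteq W$.}
\end{equation}
Also, if $j$ is $b$-large and $b'\ge b$, then $j$ is $b'$-large, since $y_{b'}\in K_b$.

For a real $x$, let $\Sp(x)$ be the set of $b\in A$ such that some member of $\E$ contains $x$ and not $y_b$.

\begin{lemma}\label{thread}
Let $x$ compute the content of an infinite route $\pi$, and let $Y\subseteq A$. Suppose that every $b\in Y$ for which $\pi$ has infinitely many $b$-reports is in $\Sp(x)$. Then $x$ computes the content of a parallel route whose types are obtained by applying $c_Y$ to the corresponding types of $\pi$.
\end{lemma}

\begin{proof}
By intersecting finitely many members of $\E$, find $j$ and $p\in P_j$ such that $p\le_Tx$ and $y_b\notin P_j^+$ for all $b\in\Sp(x)$. For these $b$, Lemma~\ref{large}(a) gives $g_b(2j)\ne1$. So on some tail of $\pi$, no $b$-report with $b\in Y$ has value $1$ at $2j$, and every vertex has positive height and level at least $j$.

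Append the letter $(Y,j,p\restr\ell_n)$ to the word of each edge of this tail, where $n$ is its stage. The new words are admissible, and the new edges fit together. Their types are as stated, so (R1) holds because $c_Y$ is monotone. Their reports form a subsequence of the old ones, so (R2) holds. If $y$ is the content of $\pi$, the new content differs finitely from $y\cdot(Y,j,p)$.
\end{proof}

\begin{lemma}\label{join}
If $x\in Z_a\cap Z_{a'}$ and $x\notin\PA$, then $x\in Z_{a''}$ for some $a''\ge a,a'$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $x$ computes the content of an infinite route in which every word has, at one fixed distance from its end, a letter with index $j$. If $j$ is not $b$-large, then $b\in\Sp(x)$. To see this, let $H$ be the set of contents of all such routes, so that $x\in H^+\in\E$. If $y_b$ computed a member of $H$, we could apply Lemma~\ref{rigid}. The route of $y_b$ has infinitely many edges with empty word, so $\delta$ would have a letter with index $j$. By \eqref{adm}, its parameter would be a member of $P_j$ recursive in $y_b$, contrary to Lemma~\ref{large}(b). Hence $y_b\notin H^+$.

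Now let $x$ compute the contents of an infinite $a$-route $\pi$ and an infinite $a'$-route $\pi'$. By Lemma~\ref{keys}, we may pass to tails with the same families $\varphi_0,\varphi_1,\dots$. Write the skeletons of their $k$-th words as $\zeta_k\varepsilon$ and $\zeta_k\varepsilon'$, where $\zeta_k$ is the longest common prefix. The same pair $(\varepsilon,\varepsilon')$ is obtained by removing the longest common prefix from the skeletons of the two starting vertices, or of the two final vertices. So it does not depend on $k$. Let $\varepsilon'=(Y_1,j_1)\dots(Y_l,j_l)$. Let $r^0_k$ be the result of applying the operators listed in $\zeta_k$ to the element $r$ of $\varphi_k$, and let $r^t_k=c_{Y_t}(r^{t-1}_k)$. Then $r^l_k$ is the type of the $k$-th edge of $\pi'$.

We show by induction on $t\le l$ that $x$ computes the content of an $a$-route $\pi_t$, parallel to $\pi$, whose edge in the family $\varphi_k$ has type at least $r^t_k$ for almost all $k$. Take $\pi_0=\pi$. For the inductive step it suffices to check that Lemma~\ref{thread} applies to $\pi_{t-1}$ and $Y_t$. Suppose that $b\in Y_t$ and $\pi_{t-1}$ has infinitely many $b$-reports. They are arbitrarily long initial segments of $g_b$, and $b>r^{t-1}_k$ for almost all the families $\varphi_k$ in which they occur. By \eqref{adm} for the edges of $\pi'$ in these families, $g_b(2j_t)\ne1$. So $j_t$ is not $b$-large, and the observation, applied to $\pi'$, gives $b\in\Sp(x)$.

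Let $a''$ be the least type which occurs infinitely often in $\pi_l$. Then $a''\ge a,a'$ and $x\in Z_{a''}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{realize}]
The first sentence of (a) follows from Lemma~\ref{join}. For the second, we show that $y_b$ has type $b$. It lies in $Z_b\setminus\PA$. Suppose that it computes the content of an infinite $a$-route, and take $\delta$ from Lemma~\ref{rigid}. Each letter $(Y,j,p)$ of $\delta$ has $p\in P_j$ and $p\le_Ty_b$. So $j$ is $b$-large, and $g_{b'}(2j)=1$ for all $b'>b$.

Consider an edge given by Lemma~\ref{large}(b), with $l$ sufficiently large. The corresponding edge of the $a$-route has a restriction of $\delta$ as its word. In the computation of its type, $r_0=b$. If $r_{t-1}=b$, then by \eqref{adm} no member of $Y_t$ is strictly above $b$, and so $r_t=b$. Thus this edge has type $b$, and $a\le b$.

For (b), let $x\in W$ have type $a$. By \eqref{generic}, $Y\subseteq\Sp(x)$. By Lemma~\ref{thread}, $x\in Z_{c_Y(a)}$. Hence $c_Y(a)\le a$, and so $c_Y(a)=a$.
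\end{proof}

This finishes the proof of Claim~\ref{equiv}, and with it that of Theorem~\ref{main}. The smallest nontrivial frame gives the example promised in the introduction.

\begin{corollary}
There are $\mathbf 0<\mathbf a<\mathbf b<\mathbf 1$ in $\E_w$ such that every $\mathbf c\ge\mathbf a$ in $\E_w$ is comparable with $\mathbf b$.
\end{corollary}

\begin{proof}
Let $A=\{a<b\}$. Let $c_Y$ be constantly $b$ if $b\in Y$, and the identity otherwise. If $W\subseteq Z_a$ and $W\not\subseteq Z_b$, then $W$ has a member of type $a$. By Lemma~\ref{realize}(b), $Z_b\subseteq W$.
\end{proof}

\subsection{A three-quantifier variation}

Frames can also be used to code graphs. This shows that Theorem~\ref{main} is optimal.

\begin{theorem}\label{three}
The $\forall\exists\forall$-theory of $(\E_w,\le)$ is undecidable.
\end{theorem}

\begin{proof}
We use the transfer method of Nies \cite{Ni}. He shows that the $\exists\forall$-theory of finite bipartite graphs with nonempty left and right sides, in the language without equality, is hereditarily undecidable. That is, no recursive set of $\exists\forall$-sentences contains the valid ones and is contained in that theory.

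Given such a graph, let $\mathcal X$ consist of the singletons of vertices and the pairs formed by a left and a right vertex. Let $A$ have elements $s_v<z_v$ for each vertex $v$ and $t_X$ for each $X\in\mathcal X$, with the order generated by adding $z_v<t_X$ for $v\notin X$. Let $c_Y(s_v)=z_v$ if $z_v\in Y$, and let $c_Y(a)=a$ in all other cases. This is a frame, and we apply Lemma~\ref{realize}.

The \emph{support} of $W\in\E$ is the set of $v$ such that $W$ has a member of type $s_v$. If $v$ is in the support, then $Z_{z_v}\subseteq W$. Hence $Z_{t_X}\not\subseteq W$ implies that the support is contained in $X$. On the other hand, $Z_{t_X}\not\subseteq\bigcup_{v\in X}Z_{s_v}$.

We use six parameters. Let $L_0$ and $L_1$ be the unions of the $Z_{s_v}$ over the left and the right vertices, and let $H=\bigcup_vZ_{z_v}$. Let $E_1$, $E_+$ and $E_-$ be the unions of $\PA$ with the $Z_{t_X}$, where $X$ ranges over the singletons, the adjacent pairs and the non-adjacent pairs in $\mathcal X$, respectively. Define side $i$ by
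\[
W\subseteq L_i,\qquad W\not\subseteq H,\qquad E_1\not\subseteq W.
\]
The support of such a $W$ is a single vertex on that side, and $Z_{s_v}$ represents $v$. For $W$ and $W'$ on opposite sides, their vertices are adjacent if and only if
\[
(\exists V\subseteq W)(\exists V'\subseteq W')(\exists U\supseteq V,V')\,[\,V\not\subseteq H,\ V'\not\subseteq H,\ E_+\not\subseteq U\,].
\]
For the forward direction, take $V=W\cap Z_{s_v}$, $V'=W'\cap Z_{s_{v'}}$ and $U=V\cup V'$. The same formula with $E_-$ defines non-adjacency. The structure so defined satisfies the same sentences without equality as the given graph.

Call arbitrary parameters \emph{correct} if they define nonempty disjoint sides, between which the two existential formulas are complementary. This is a $\forall\exists$ condition. For correct parameters, an $\exists\forall$-sentence $\theta$ about graphs translates into an $\exists\forall$-formula. So the statement that $\theta$ holds for all correct parameters is a $\forall\exists\forall$-sentence. It is true in $\E$ if $\theta$ is valid, and only if $\theta$ holds in all the finite graphs above. By hereditary undecidability, its truth cannot be decided.
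\end{proof}

\begin{remark}
Theorem~\ref{main} remains true with constants for $\mathbf 0$ and $\mathbf 1$, since these elements have universal definitions. Our procedure searches simultaneously for a frame and for a proof that no system exists. We have not estimated its running time.
\end{remark}

\section{An open problem}

Theorems~\ref{main} and~\ref{three} locate the boundary of decidability for $\E_w$ as a partial order. In the language of lattices, the existential theory is decidable \cite{BS} and the three-quantifier theory is not \cite{Sh}. Our reduction to patterns does not reach the level between them. It preserves the inclusions between the new sets, but not the inclusions which involve their intersections. Those are what is needed to express, for example, the theorem of Binns \cite{Bi} that every nonzero degree is the join of two smaller ones.

\begin{question}
Is the $\forall\exists$-theory of $(\E_w,\le,\vee,\wedge)$ decidable?
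\end{question}

\end{document}
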